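# Pairing correlations in a trapped one-dimensional Fermi gas at arbitrary attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ground-state pair correlations of a balanced, attractive, one-dimensional Fermi gas in a harmonic trap, without a mean-field approximation. We find the matrix element of the pair field between paired Bethe states and obtain from it a closed formula for the amplitude of the pair correlation function at every coupling. Combined with Luttinger-liquid hydrodynamics, this gives the local pairing amplitude and the pair density matrix of the trapped gas with no adjustable parameter. For large atom number $N$, pair coherence concentrates at the two edges of the cloud. The momentum correlation function then has a universal line shape, a height of order $\sqrt N/(\ln N)^{7/2}$, and fringes of visibility of order $1/\ln N$.

## I. Introduction

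Two-component Fermi gases in narrow tubes realize the Gaudin–Yang model [1], and their measured density profiles agree with the Bethe ansatz and the local density approximation (LDA) [2,3]. A density profile says little about pairing, however. A more direct probe is the noise after free expansion [4], which measures

$$\mathcal C_M(p_1,p_2)=\langle n_{p_1\uparrow}n_{p_2\downarrow}\rangle-\langle n_{p_1\uparrow}\rangle\langle n_{p_2\downarrow}\rangle .\tag{1}$$

Here $n_{p\sigma}=c^\dagger_{p\sigma}c_{p\sigma}$ and $c_{p\sigma}=\int dz\,e^{-ipz}\Psi_\sigma(z)$. We write $Q=p_1+p_2$ and $k=(p_1-p_2)/2$, and set $\hbar=m=1$.

Kudla, Gautreau and Sheehy [5] evaluated Eq. (1) for the trapped gas using a BCS wavefunction built from oscillator states. They found almost no dependence on $k$, and the approximate form

$$\mathcal C_M\propto\cos^2(QR)\,e^{-b|Q|},\tag{2}$$

where $R$ is the cloud radius and $b$ measures the pairing strength. They noted that their state has a long-range phase coherence that the real gas lacks, and they left the effect of fluctuations open.

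The variational method has since been extended to imbalanced gases [6], and noise correlations have been computed numerically for lattices and small systems [7]. For uniform gases, bosonization and the Bethe ansatz give the exponents of noise and pair correlations [8,9], with recent applications to the attractive gas in Ref. [10]. These methods leave the amplitude of the pair correlations undetermined. In a trap the amplitude cannot be absorbed into a normalization, because it depends on position. Brun and Dubail [11] solved the corresponding problem for bosons, using the known amplitudes of the Lieb–Liniger gas [12–14]. To our knowledge, the pair amplitude of the Gaudin–Yang gas has not been calculated.

In this paper we calculate it, with the result given in Eq. (27), and use it to find the pair density matrix in the trap, Eqs. (33) and (34). We then determine $\mathcal C_M$ for a large cloud. Let $g$ be the attraction and $\omega$ the trap frequency. As $N\to\infty$ at any fixed $g/\sqrt{N\omega}$,

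$$\mathcal C_M\simeq G^4(\tfrac32)\,\frac{g^3}{(k^2+g^2/4)^2}\sqrt{\frac{g\,d^3}{\pi\ln N}}\;\mathcal S(Qd),\qquad d=\frac{\pi^2g^2}{2\omega^2R\ln^2N}.\tag{3}$$

Here $G$ is the Barnes function, $G^4(3/2)\approx1.307$, and

$$\mathcal S(q)=\int_0^\infty\!\!\int_0^\infty dy\,dy'\,\frac{(yy')^{1/8}e^{-\sqrt y-\sqrt{y'}}}{|y-y'|^{1/2}}\cos q(y-y').\tag{4}$$

Equation (3) replaces Eq. (2). Its signal comes from two layers of width $d$ at the edges of the cloud.

Our results rest on two standard assumptions. At finite density we neglect deviations from the ideal two-string form of the Bethe roots, which are exponentially small in the system size [15]. In the trap we describe the gapless mode by Luttinger-liquid hydrodynamics. The matrix element on the infinite line, Eq. (10), needs neither assumption. We do not expand in the coupling, but we do not claim a mathematical proof of Eq. (3) from the trapped Hamiltonian.

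Section II introduces the model and its paired states. Section III derives the pair matrix element, and Sec. IV takes its thermodynamic limit. Section V treats the trap, Sec. VI derives Eq. (3), and Sec. VII concludes.

## II. Model Hamiltonian and paired wavefunction

We consider $N=2M$ atoms, half of each spin, with

$$H=\int dz\,\Big[\sum_\sigma\Psi^\dagger_\sigma\big(-\tfrac12\partial_z^2+\tfrac12\omega^2z^2\big)\Psi_\sigma-g\,\hat\Delta^\dagger\hat\Delta\Big],\qquad \hat\Delta=\Psi_\downarrow\Psi_\uparrow ,\tag{5}$$

and $g>0$. The dimensionless coupling of Ref. [5] is $-g/\sqrt\omega$. Until Sec. V we set $\omega=0$.

A paired state $|\lambda\rangle$ has real rapidities $\lambda_1,\dots,\lambda_M$ and atomic momenta $k_a^\pm=\lambda_a\pm ig/2$. For ordered positions $z_1<\dots<z_N$, its spin-valued wavefunction is

$$\psi=\sum_PA_P\exp\Big(i\sum_jk_{P_j}z_j\Big).\tag{6}$$

Exchanging neighboring momenta, $(k,k')\to(k',k)$, multiplies $A_P$ by Yang's operator [1]

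$$Y=\frac{ig-(k-k')\Pi}{k-k'-ig},\tag{7}$$

where $\Pi$ swaps the two spins. For the ordering $(k_1^-,k_1^+,k_2^-,k_2^+,\dots)$ we choose

$$A=(g/2)^{M/2}\prod_{a<a'}f(\lambda_{aa'})\;|0\rangle^{\otimes M},\qquad f(x)=1-\frac{ig}{x},\tag{8}$$

with $\lambda_{aa'}=\lambda_a-\lambda_{a'}$ and $|0\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$. At $k-k'=-ig$ the operator $Y$ annihilates a singlet, so $k_a^-$ always stands to the left of $k_a^+$.

For any single spin $\chi$ one has $\Pi_{23}|0,\chi\rangle=\Pi_{12}|\chi,0\rangle=|0,\chi\rangle+|\chi,0\rangle$. Applying Eq. (7) twice then shows that an atom of momentum $k$ passes leftward through an adjacent dimer $\lambda$ without breaking the singlet. It acquires the scalar factor

$$\frac{\lambda-k+ig/2}{\lambda-k-ig/2}.\tag{9}$$

Passing both atoms of a dimer through another dimer therefore turns $f(\lambda_{aa'})$ into $f(\lambda_{a'a})$. Thus Eq. (8) holds for every ordering of intact dimers.

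## III. Pair matrix element

Let $F_M=\langle\mu|\hat\Delta(0)|\lambda\rangle$, where $|\mu\rangle$ has rapidities $\mu_1,\dots,\mu_{M-1}$. In each ordering of the atoms and the origin, we integrate over the gaps between neighbors using $\int_0^\infty e^{iDx}dx=i/D$. This makes $F_M$ a rational function of the rapidities. Integration by parts remains valid under this rule, so Bethe functions with different energies are orthogonal.

We will show that

$$F_M=\sqrt{g/2}\;\mathcal R\,F^{B}_M,\tag{10}$$

where, with $h(x)=1+x^2/g^2$,

$$\mathcal R=\frac{\prod_{a<a'}h(\lambda_{aa'})\prod_{b<b'}h(\mu_{bb'})}{\prod_{a,b}h(\lambda_a-\mu_b)},\tag{11}$$

$$F_M^B=(-1)^{M(M-1)/2}\,\frac{\prod_{b<b'}(\mu_{bb'}^2+g^2)}{\prod_{a,b}(\lambda_a-\mu_b)}\,\det U,\tag{12}$$

$$U_{bb'}=\delta_{bb'}\,{\rm Im}\,V(\mu_b+ig)+\frac{g\,w_b}{\mu_{bb'}^2+g^2},\qquad V(x)=\frac{\prod_a(\lambda_a-x)}{\prod_b(\mu_b-x)} .\tag{13}$$

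Here $w_b$ is the residue of $V$ at $\mu_b$. For complex rapidities, "Im" means the part odd in $g$, divided by $i$.

The factor $F^B_M$ is the known field form factor of the Lieb–Liniger gas [16], taken at negative coupling. The paired Bethe equations are known to coincide with those of that super-Tonks–Girardeau gas [17], but the wavefunctions differ, and $\mathcal R$ accounts for the difference.

We use the pole-and-recursion method as presented by Pozsgay, van Gerven Oei and Kormos [18], who solved the two-component case with one flipped spin. We regard $F_M$ as a function of $\lambda_1$, with all other rapidities generic.

*Zeros.* Consider the region where all up spins, at $x_j$, lie to the left of all down spins, at $y_j$. Suppose that an ordering $P$ splits $r$ dimers between the two halves. We can reach $A_P$ by first nesting these dimers around the midpoint, which produces only the scalars (9), and then exchanging momenta within each half, which conserves the spin of each half. The left half thus has spin at most $r/2$, and only $r=M$ contributes.

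To nest all the dimers we carry $k_{a'}^-$ through each dimer $a<a'$, gaining a factor $f(\lambda_{a'a})$. Antisymmetry then gives, in this region,

$$\psi=\pm\Big(\frac g2\Big)^{M/2}\prod_{a<a'}\frac{\lambda_{aa'}^2+g^2}{\lambda_{aa'}^2}\;e^{-\frac g2\sum_j(y_j-x_j)}\det\big[e^{i\lambda_ax_j}\big]\det\big[e^{i\lambda_ay_j}\big].\tag{14}$$

Every other region is reached by moving up spins past down spins. The contact condition continues $\psi$ from $x<y$ to $x>y$ by the rule [19]

$$\psi(x,y)\;\to\;\psi(x,y)-g\int_0^{x-y}dt\,\psi(x-t,y+t),$$

as can be checked on a plane wave. This rule does not involve the rapidities, and each determinant in Eq. (14) is divisible by $\prod\lambda_{aa'}$. Hence $\psi/\prod(\lambda_{aa'}^2+g^2)$ is entire in the $\lambda_a$ in every region.

The integral of this quotient against any one exponential of the bra is a Laplace transform. It converges, and is analytic in the $\lambda_a$, when the bra momenta have large imaginary parts. It follows that $F_M$ has no poles independent of $\mu$, and that it vanishes at $\lambda_1=\lambda_a\pm ig$.

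*Poles.* The denominator $D$ of a gap is the total ket momentum minus the total conjugated bra momentum of the atoms beyond that gap. To the right of the origin these atoms carry whole dimers and unpartnered momenta $k^+$. To the left they carry whole dimers and unpartnered momenta $k^-$. No two denominators in one term are proportional, so all poles are simple.

Take the residue at $D=0$ and sum over the orderings of the outer momenta. The result is linear in overlaps, over relative coordinates, of two Bethe functions of the outer atoms with equal total momenta. By orthogonality it vanishes unless the two energies agree identically on $D=0$. If either outer set involves two different rapidities, its energy can be varied at fixed total momentum, so the residue vanishes. Two cases remain:

- One outer atom, which gives poles at $\lambda_1=\mu_b\pm ig$.
- One outer dimer in each state, which gives poles at $\lambda_1=\mu_b$.

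*Residues.* In the second case $D=2(\lambda_1-\mu_b)$, and the internal overlap of the two dimers is 1. By Eq. (8), a dimer on the far right contributes $iX_b/D$ times $F_{M-1}$, where

$$X_b=\prod_{a>1}f(\lambda_a-\mu_b)\prod_{b'\ne b}f(\mu_{bb'}).$$

A dimer on the far left contributes $-i\bar X_b/D$ times $F_{M-1}$. Therefore

$$\mathop{\rm Res}_{\lambda_1=\mu_b}F_M=-({\rm Im}\,X_b)\,F_{M-1},\tag{15}$$

where $F_{M-1}$ omits $\lambda_1$ and $\mu_b$.

*Large $\lambda_1$.* All the $A_P$ stay bounded as $\lambda_1\to\infty$. Each term is thus $O(1/\lambda_1)$ unless the two annihilated atoms carry $k_1^\pm$. In those terms dimer 1 becomes transparent, by Eq. (9). Their sum tends to $\sqrt{g/2}\,\langle\mu|\lambda_2,\dots,\lambda_M\rangle=0$.

*Solution.* The factor $\mathcal R$ has exactly the zeros at $\lambda_a\pm ig$ and the poles at $\mu_b\pm ig$ found above. It tends to a nonzero constant as $\lambda_1\to\infty$, and at $\lambda_1=\mu_b$ it reduces to the factor $\mathcal R$ of the remaining rapidities. Hence $F_M/\mathcal R$ vanishes at infinity, has poles only at the $\mu_b$, and obeys Eq. (15). These properties determine it recursively from $F_1=\sqrt{g/2}$.

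It remains to check that $F^B_M$ has the same properties. At $\lambda_1=\mu_b$ we have $w_b=0$. Row $b$ of $U$ then contains only ${\rm Im}\,V(\mu_b+ig)$, and its cofactor is the determinant for $M-1$. Including the prefactor in Eq. (12) gives Eq. (15).

Finally, $U$ is linear in $\lambda_1$. The coefficient of $\lambda_1$ is the matrix (13) built from a function of the form $1+\sum_bw_b/(x-\mu_b)$. Its columns sum to zero, so $\det U$ has degree at most $M-2$ and $F^B_M\to0$. This proves Eq. (10).

## IV. Pairing amplitude of the uniform gas

We now put the gas on a ring of length $L$. An ordered integral over $(0,L)$ is a sum of products of two half-line integrals, one starting at $0$ and one ending at $L$. By periodicity the second reproduces the atoms to the left of the origin. Thus $F_M$ is also the matrix element on the ring [18].

Define the counting function

$$\xi_\lambda(x)=\frac{Lx}{\pi}-\frac1\pi\sum_a\arctan\frac{x-\lambda_a}{g},\tag{16}$$

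and similarly $\xi_\mu$. The two ground states satisfy $\xi_\lambda(\lambda_a)=a-(M+1)/2$ and $\xi_\mu(\mu_b)=b-M/2$. Their norms are given by Gaudin's formula, reduced to two-strings [20]:

$$\langle\lambda|\lambda\rangle=\prod_{a<a'}|f(\lambda_{aa'})|^2\prod_a\pi\xi'_\lambda(\lambda_a)\;\det(1+\mathsf K^\lambda).\tag{17}$$

Here $\mathsf K^\lambda_{aa'}=\mathcal K(\lambda_{aa'})/\xi'_\lambda(\lambda_a)$ and $\mathcal K(x)=g/[\pi(g^2+x^2)]$.

In the thermodynamic limit the roots fill $[-B,B]$ with density $\rho=\xi'/L$. Writing $\mathcal K$ also for the integral operator on this interval,

$$(1+\mathcal K)\rho=\frac1\pi,\qquad \nu=\int_{-B}^B\rho\,dx,\qquad K=\pi^2\rho(B)^2 .\tag{18}$$

Here $\nu$ is the density of pairs and $K$ is their Luttinger parameter. It is known that $1/2<K<1$, and that $K=1-2\nu/g+\dots$ at low density [3,21].

We also need the shift function $s=\frac12+\xi_\lambda-\xi_\mu$. The root $\mu_b$ lies $s$ spacings to the right of $\lambda_b$, so for smooth $\phi$,

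$$\sum_a\phi(\lambda_a)-\sum_b\phi(\mu_b)\to\int\phi\,ds .\tag{19}$$

In this integral $s$ is extended by $0$ below $-B$ and by $1$ above $B$. Applying Eq. (19) to Eq. (16) gives

$$(1+\mathcal K)s=\frac12+\frac1\pi\arctan\frac{B-x}{g}.\tag{20}$$

It follows that $|(1+\mathcal K)(2s-1)|<(1-\mathcal K)1$. The Neumann series then gives $0<s<1$, so the two sets of roots interlace.

The measure $ds$ has equal point masses $\alpha=s(-B)$ at $\pm B$. It is the derivative of the root distribution with respect to $\nu$, so $\alpha=\rho(B)\,dB/d\nu$. Differentiating Eq. (18) gives $d\nu/dB=2\pi\rho(B)^2$. Hence $\alpha=1/[2\pi\rho(B)]$ and $2\alpha^2=1/(2K)$.

The amplitude $\mathcal A$ that we seek fixes both the long-distance correlations and the normalized ground-state matrix element $\mathsf m$ [12]:

$$\langle\hat\Delta^\dagger(z)\hat\Delta(0)\rangle\simeq\frac{\mathcal A^2}{|z|^{1/(2K)}},\qquad |\mathsf m|^2\simeq\mathcal A^2\Big(\frac{2\pi}{L}\Big)^{1/(2K)}.\tag{21}$$

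We evaluate $\mathsf m$ along the lines of the Bose-gas calculations [13,14].

Equation (16) shows that $\arg[-V(x+ig)]=\pi s(x)$ exactly. We remove the zeros and poles of $V$ on the real axis by defining

$$V_0(x)=\left|V(x)\,\frac{\sin\pi[\xi_\mu(x)+M/2]}{\sin\pi[\xi_\lambda(x)+(M+1)/2]}\right| .$$

Then $V_0=|V'|\sin(\pi s)/(\pi\xi'_\lambda)$ at each $\lambda_a$, and $V_0=w_b\,\pi\xi'_\mu/\sin(\pi s)$ at each $\mu_b$. Now factor ${\rm Im}\,V(\mu_b+ig)$ out of each row of $U$ and divide $|F_M|^2$ by the two norms. The factors $|V(\mu_b+ig)|^2$, together with the factors $h$ in Eqs. (12) and (17), combine into $1/\mathcal R$. We obtain

$$|\mathsf m|^2=\frac g2\,\mathcal R\,\Lambda\;\frac{\prod_b\sin\pi s(\mu_b)}{\prod_a\sin\pi s(\lambda_a)}\;\frac{\det^2(1-\mathsf W)}{\det(1+\mathsf K^\lambda)\det(1+\mathsf K^\mu)},\tag{22}$$

where

$$\Lambda=\frac{\prod_aV_0(\lambda_a)}{\prod_bV_0(\mu_b)},\qquad \mathsf W_{bb'}=\frac{V_0(\mu_b)}{|V(\mu_b+ig)|}\,\mathsf K^\mu_{bb'} .$$

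We take the limits of these factors in turn. By Eq. (19), $\ln\mathcal R\to\frac12\iint\ln h(x-y)\,ds(x)\,ds(y)$.

The function inside the modulus in $V_0$ is analytic and free of zeros near the interior of $[-B,B]$. Its limit can therefore be taken off the axis, where Eq. (19) applies. This gives $\ln V_0(x)\to\int\ln|x-y|\,ds(y)$, together with its derivatives. The determinants become Fredholm determinants, with $\det(1-\mathsf W)\to\det(1-\tau\mathcal K)$ and

$$\tau(x)=\exp\Big[-\frac12\int\ln\Big(1+\frac{g^2}{(x-y)^2}\Big)ds(y)\Big].\tag{23}$$

The product $\Lambda$ needs care near $\pm B$. Let $\delta=1/[L\rho(B)]$. Near $B$ the zeros of $V$ lie at $B-j\delta$ and its poles at $B-(j+\alpha)\delta$, with $j=0,1,\dots$. The reflection formula for $\Gamma$ then gives $V_0(B-t\delta)\propto\Gamma(1+t)/\Gamma(1+t-\alpha)$. For $1\ll n\ll M$, the outermost $n$ pairs of roots at each end contribute

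$$\prod_{j=0}^{n-1}\frac{\Gamma(1+j)^2}{\Gamma(1+j-\alpha)\Gamma(1+j+\alpha)}\simeq G(1+\alpha)\,G(1-\alpha)\,n^{-\alpha^2}.\tag{24}$$

To the remaining roots we apply Eq. (19), with the point masses moved to $\pm(B-n\delta)$. Each point mass has a self-interaction $\alpha^2\ln(n\delta)$, which cancels the dependence on $n$. Thus

$$\Lambda\simeq[G(1+\alpha)G(1-\alpha)]^2\,\delta^{2\alpha^2}\exp\iint{}'\ln|x-y|\,ds(x)\,ds(y),\tag{25}$$

where the prime omits the self-interaction of the two point masses.

By Eq. (19), the logarithm of the ratio of sines tends to $-2\alpha\ln\sin\pi\alpha-\int_\alpha^{1-\alpha}\ln\sin\pi t\,dt$. An integration by parts turns this ratio into

$$2\exp\Big[-2\int_0^\alpha\pi t\cot\pi t\,dt\Big]=\frac{2}{(2\pi)^{2\alpha}}\,\frac{G^2(1+\alpha)}{G^2(1-\alpha)},\tag{26}$$

where the equality is the reflection formula for $G$.

Collecting the factors, we find that $|\mathsf m|^2\propto L^{-2\alpha^2}$, as Eq. (21) requires, and that

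$$\boxed{\;\mathcal A^2=g\,\frac{G^4(1+\alpha)\,\alpha^{2\alpha^2}}{(2\pi)^{2\alpha}}\;e^{\mathcal J}\left[\frac{\det(1-\tau\mathcal K)}{\det(1+\mathcal K)}\right]^2\;}\tag{27}$$

with

$$\mathcal J=\iint{}'\ln\Big[|x-y|\sqrt{1+(x-y)^2/g^2}\Big]ds(x)\,ds(y).\tag{28}$$

Only the linear equations (18) and (20) are needed to evaluate this formula.

Two limits provide checks. For $\nu\ll g$ we have $\alpha\to1/2$ and $2B\to\pi\nu$. The measure $ds$ reduces to its point masses and both determinants tend to 1, so

$$\mathcal A^2=\frac g2\,\frac{G^4(3/2)}{\sqrt{2\pi}}\,\nu^{1-1/(2K)}\,[1+O(\nu/g)].\tag{29}$$

This is the known amplitude of impenetrable bosons [22], multiplied by the contact probability $g/2$ of a dimer.

For $\nu\gg g$ we have $B\simeq\pi\nu$, and $\tau\to1$ away from the ends. Szegő's formula, with symbols $1\mp e^{-g|t|}$, gives $\ln\det(1-\mathcal K)\simeq-\pi B/(3g)$ and $\ln\det(1+\mathcal K)\simeq\pi B/(6g)$. To exponential accuracy, $\mathcal A^2\sim e^{-\pi^2\nu/g}$, which is the exponential factor in the spin gap $E_s$ [21]. This is the expected behavior. The correlation function is of order $E_s^2$ at the coherence length, which scales as $1/E_s$, and it decays as $1/z$ beyond that length.

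## V. Local pairing amplitude in the trap

We now restore the trap, assuming $N\gg1$ and $E_s\gg\omega$. The only low-energy field is then the pair phase $\theta$. We follow the construction of Ref. [11].

The pairs have mass 2, so Galilean invariance gives the sound velocity $v=\pi\nu/(2K)$. Their chemical potential $\varepsilon$ obeys $d\varepsilon/d\nu=\pi v/K$. Let $u=\int_{-R}^zdz/v$ be the travel time of sound from the left edge, with $0\le u\le T$. The LDA condition $\varepsilon+\omega^2z^2={\rm const}$ becomes

$$\frac{dz}{du}=\frac{\pi\nu}{2K},\qquad\frac{d\nu}{du}=-\frac2\pi K\omega^2z .\tag{30}$$

Since $K(\nu)$ is smooth at $\nu=0$, the function $K(u)$ is smooth up to both edges.

The Lagrangian is $\frac1{2\pi}\int du\,K[(\partial_t\theta)^2-(\partial_u\theta)^2]$, with no current through the edges. Its modes satisfy

$$-(K\chi_n')'=\Omega_n^2K\chi_n,\qquad\chi_n'(0)=\chi_n'(T)=0,\qquad\int_0^T K\chi_n^2\,du=1.\tag{31}$$

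As a check, Eq. (30) shows that $\chi\propto z$ is a mode of frequency $\omega$, as Kohn's theorem demands.

Let $\vartheta=\pi u/T$. Standard Sturm–Liouville asymptotics give $\Omega_n=n\pi/T+O(1/n)$ and $\sqrt K\chi_n=\sqrt{2/T}\cos n\vartheta+O(1/n)$, uniformly in $u$. The equal-time phase correlator, without its zero mode, is therefore

$$\sum_{n\ge1}\frac{\pi\chi_n(u)\chi_n(u')}{2\Omega_n}=-\frac{\ln|2\cos\vartheta-2\cos\vartheta'|}{2\sqrt{KK'}}+\mathcal H(u,u'),\tag{32}$$

where $K'=K(u')$. The terms in the series for $\mathcal H$ are uniformly $O(1/n^2)$, so $\mathcal H$ is continuous up to the edges.

At long distances $\hat\Delta(z)\simeq\Delta(z):\!e^{i\theta(z)}\!:$, where $\Delta(z)=|\langle N-2|\hat\Delta(z)|N\rangle|$ is the local pairing amplitude. A Gaussian average gives the pair density matrix

$$\mathcal P(z,z')=\langle\hat\Delta^\dagger(z)\hat\Delta(z')\rangle\simeq\frac{\Delta(z)\Delta(z')\,e^{\mathcal H(u,u')}}{|2\cos\vartheta-2\cos\vartheta'|^{1/(2\sqrt{KK'})}} .\tag{33}$$

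For $|z-z'|\ll R$ this must reduce to Eq. (21) at the local density. That condition fixes

$$\Delta(z)^2=\mathcal A^2\big(\nu(z)\big)\Big(\frac{2\pi\sin\vartheta}{vT}\Big)^{1/(2K)}e^{-\mathcal H(u,u)} .\tag{34}$$

Equations (27), (33) and (34) contain no free parameter. Their corrections come from operators of higher dimension and are suppressed by powers of $N$. At infinite attraction $K=1$ and $\mathcal H=0$. We then recover $\mathcal P=\mathcal A(z)\mathcal A(z')|z-z'|^{-1/2}$, the known result for trapped impenetrable bosons [23].

## VI. Momentum correlation function

The function $\mathcal C_M$ is the Fourier transform of a four-fermion correlator. Because of the spin gap, the four fields must form spin-neutral clusters no larger than a pair.

We hold $g/\sqrt{N\omega}$ fixed and set $\omega=1$ when counting powers of $N$, so that $g$ and $R$ are both of order $\sqrt N$. A single cluster of four fields contributes a background of order $R/g=O(1)$. Two particle-hole clusters give integrated density fluctuations, which are no larger. The peak comes from two pair clusters.

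Within a pair cluster, the leading term of the operator product is

$$\Psi_\downarrow(z-r/2)\,\Psi_\uparrow(z+r/2)\simeq\varphi(r;z)\,\hat\Delta(z),\qquad\varphi(0;z)=1 .$$

Writing $\tilde\varphi$ for the Fourier transform in $r$, we obtain

$$\mathcal C_M\simeq\iint dz\,dz'\,e^{iQ(z-z')}\,\tilde\varphi(k;z)\,\tilde\varphi(k;z')\,\mathcal P(z,z').\tag{35}$$

The contact condition requires $\varphi=1-g|r|/2+\dots$ at every density. Hence $\tilde\varphi\to g/k^2$ at large $k$, by the same argument that gives the contact tail of the momentum distribution [24]. For $k\gg g,\nu$ we therefore have

$$\mathcal C_M\simeq\frac{g^2}{k^4}\iint dz\,dz'\,e^{iQ(z-z')}\,\mathcal P(z,z'),\tag{36}$$

which Sec. V determines completely. At low density the pairs are dimers, with $\varphi=e^{-g|r|/2}$, and $\tilde\varphi=g/(k^2+g^2/4)$ for all $k$.

We next show that only low densities matter as $N\to\infty$. The quantities $\nu/g$, $K$ and $\mathcal H$ are $N$-independent functions of $\omega u$. Also $\mathcal A^2\propto g^{2-1/(2K)}$ and $vT\propto g/\omega$. Equation (34) thus has the form

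$$\Delta(z)^2=g^2N^{-1/2}\,e^{-\frac12(1/K-1)\ln N}\times(\text{an $N$-independent function of }\omega u).\tag{37}$$

Since $K<1$ inside the cloud and $K=1$ at its edges, the interior is suppressed by a power of $N$.

Near the left edge, Eq. (30) gives $\nu\simeq2\omega^2Ru/\pi$ and $z+R\simeq\omega^2Ru^2/2$. Put $z+R=yd$, with $d$ as in Eq. (3). Then

$$\nu\simeq\frac{2g\sqrt y}{\ln N},\qquad \frac1K-1\simeq\frac{2\nu}{g}=\frac{4\sqrt y}{\ln N}.$$

Inserting Eq. (29) into Eq. (34), we find

$$\Delta(z)^2\simeq\frac g2\,G^4(\tfrac32)\sqrt{\frac{\nu X}{2\pi}}\;e^{-\mathcal H(0,0)}\,e^{-2\sqrt y},\qquad X=\frac{2\pi^2}{\omega^2RT^2}.\tag{38}$$

The relative error is $O(\ln\ln N/\ln N)$. The layer holds of order $\nu d\sim N/\ln^3N$ pairs, so hydrodynamics applies inside it.

For two points in the same layer, $|2\cos\vartheta-2\cos\vartheta'|\simeq X|z-z'|$. Both $X$ and $\mathcal H$ then cancel from Eq. (33), leaving

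$$\mathcal P(z,z')\simeq\frac g2\,G^4(\tfrac32)\,\frac{[\nu(z)\nu(z')]^{1/4}}{\sqrt{2\pi|z-z'|}}\;e^{-\sqrt y-\sqrt{y'}} .\tag{39}$$

We may take this limit under the integrals in Eq. (35). The function $1/K-1$ is positive in the interior and vanishes linearly at the ends, so it exceeds a constant times $\omega\min(u,T-u)$. The exponent $1/(2\sqrt{KK'})$ stays below 1. The rescaled integrand is therefore bounded by an integrable power times $e^{-c(\sqrt y+\sqrt{y'})}$, for some $c>0$.

Inserting Eq. (39) and the dimer form of $\tilde\varphi$ into Eq. (35), and adding the two edges, gives Eq. (3). The substitution $\sqrt y,\sqrt{y'}=r(1\pm t)/2$ evaluates the peak height, and the singularity at $y=y'$ gives the tail:

$$\mathcal S(0)=2^{3/2}\Gamma(\tfrac94)^2\approx3.63,\qquad\mathcal S(q)\simeq\frac{3\pi}{8\sqrt{|q|}}\quad(|q|\gg1).\tag{40}$$

Fringes arise from points in opposite layers. For these, the denominator in Eq. (33) tends to 2. Equation (38) then adds to $\mathcal S(Qd)$ the leading oscillating term

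$$c_0\sqrt{\frac d{2R}}\;{\rm Re}\big[e^{-2iQR}\,\mathcal E(Qd)^2\big],\qquad\mathcal E(q)=\int_0^\infty dy\,y^{1/8}e^{-\sqrt y+iqy},\tag{41}$$

where $c_0=(\pi/\omega T)\,e^{\mathcal H(0,T)-\mathcal H(0,0)}$ is independent of $N$. Since $\mathcal E(0)^2=\sqrt2\,\mathcal S(0)$, the visibility near $Q=0$ is $c_0\sqrt{d/R}\propto1/\ln N$.

We can now compare with Eq. (2). The fringe period $\pi/R$ of the variational state survives. The other features change:

- The peak grows as $\sqrt N/(\ln N)^{7/2}$, whereas long-range order would give a peak of order $N$.
- The fringe visibility tends to zero rather than being complete.
- The envelope has width $1/d\propto(\ln N)^2/R$, and it decays as $|Q|^{-1/2}$ rather than exponentially.
- The signal depends on $p_1-p_2$, through a squared Lorentzian of width $g/2$ in $k$. The near independence found in Ref. [5], which its authors reported to be sensitive to their cutoff, does not hold on this scale.

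## VII. Concluding remarks

We have obtained the amplitude of the pair correlations of the Gaudin–Yang gas at every attraction, and from it the pair correlations of the trapped gas with phase fluctuations included. Pair correlations decay most slowly where the gas is dilute. The edges therefore control the momentum correlations of a large cloud, even when its center is weakly coupled.

The limit (3) is approached only logarithmically. For a few hundred atoms one should use Eqs. (27) and (33)–(36) without the edge expansion. These require a spin gap well above $\omega$, which excludes the weakest coupling studied in Ref. [5].

We have not calculated the pair profile $\tilde\varphi(k)$ at intermediate density and momentum. It drops out of Eqs. (3) and (36), but it is needed for the full $k$ dependence at moderate $N$.
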